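\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Invariant and ergodic measures for degenerate $G$-diffusion processes,\\ and when they coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
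\maketitle

\begin{abstract}
Hu, Li, Wang and Zheng showed that a strictly dissipative $G$-SDE has a unique invariant expectation and, for non-degenerate $G$, an ergodic expectation, and that the two can differ. We assume a Lyapunov function, and require dissipativity only at short distances, only in directions without noise, and only on time average. In this class, one geometric condition is necessary and sufficient for uniqueness of the invariant expectation, for exponential convergence to it, and for existence of the ergodic expectation. We then determine exactly when the two expectations coincide. For arbitrary Lipschitz coefficients and arbitrary $G$, an upper expectation that is both invariant and ergodic is either linear or a maximal distribution.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60G65, 37A25

\section{Introduction}

Peng's $G$-expectation \cite{Peng} models a Brownian motion whose covariance is only known to lie in a given set. A stochastic differential equation driven by it (a $G$-SDE) has two natural equilibria, the invariant expectation and the ergodic expectation:
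\[
\bar\Lambda[f]=\lim_{t\to\infty}\hat{\mathbb E}[f(X^x_t)],\qquad
\Lambda[f]=\lim_{T\to\infty}\frac1T\hat{\mathbb E}\Big[\int_0^Tf(X^x_t)dt\Big].
\]
Hu, Li, Wang and Zheng \cite{HLWZ} constructed both under a strict dissipativity condition, the second for non-degenerate $G$. They observed that $\Lambda=\bar\Lambda$ when $\bar\Lambda$ is linear, and that $\Lambda\ne\bar\Lambda$ for a $G$-Ornstein--Uhlenbeck process.

Later work replaced dissipativity by ellipticity. Feng and Zhao \cite{FZ1} treated $G$-Brownian motion on the circle. In \cite{FZ2} they treated compact manifolds and determined when $\bar\Lambda$ is the normalized volume. Zhao and Zhao obtained exponential convergence to $\bar\Lambda$ for weakly dissipative equations with additive non-degenerate noise \cite{ZZ1}, and then for locally uniformly elliptic equations with Lipschitz coefficients and a Lyapunov function \cite{ZZ2}. Their method contracts oscillations of Borel functions, which is impossible in general when the noise is degenerate. For imprecise Markov chains on finite sets, the existence of the two limits is studied through accessibility relations in \cite{CHQ,TB}.

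We improve the results of \cite{HLWZ} in two ways. First, we treat a class of equations that contains the dissipative equations of \cite{HLWZ}, the elliptic equations with a Lyapunov function, and equations that are neither dissipative nor smoothing. In this class, the invariant expectation is unique if and only if no controlled path can stay forever in a closed set disjoint from an absorbing set. The same condition is equivalent to exponential convergence and to the existence of $\Lambda$ (Theorems \ref{main} and \ref{erg}). The coupling that we use adapts the asymptotic strong Feller and generalized coupling methods of \cite{HM,HMS,BKS}. Contraction on average appears in \cite{CH} for switching processes.

Second, we replace the example in \cite{HLWZ} by a complete classification (Theorem \ref{dich} and Corollary \ref{iff}). The equality $\Lambda=\bar\Lambda$ holds in exactly two situations: the generator has no uncertainty on the support of $\bar\Lambda$, or the process can be held still at every point of that support. The necessity uses only Lipschitz continuity of the coefficients. One step rests on the anomalous concentration of martingales with controlled variance, a phenomenon known from \cite{GPZ,AZ}. Another is in the spirit of Baillon's obstruction to maximal regularity \cite{Ba}. Both steps are proved here in the form needed.

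Section 2 collects notation and standard facts. Section 3 concerns invariant measures. Section 4 constructs the ergodic measures and compares them with the invariant ones.

\section{Preliminaries}

Let $G:\mathbb S_d\to\R$ be monotone and sublinear. Then $G(Q)=\frac12\max_{a\in\Gamma}\mathrm{tr}(aQ)$ for a compact convex set $\Gamma$ of nonnegative definite matrices, which may be singular. Let $B$ be the corresponding $G$-Brownian motion. With summation over repeated indices, consider
\begin{equation}\label{sde}
dX^x_t=b(X^x_t)dt+h_{ij}(X^x_t)d\langle B^i,B^j\rangle_t+\sigma(X^x_t)dB_t,\qquad X^x_0=x\in\R^n .
\end{equation}
The following assumption is in force throughout.
\begin{description}
\item[(H1)] The functions $b$, $h_{ij}$ and $\sigma$ are Lipschitz continuous.
\end{description}
For $a\in\Gamma$ put
\begin{gather*}
\beta(x,a)=b(x)+a_{ij}h_{ij}(x),\qquad \Sigma(x,a)=\sigma(x)a^{1/2},\qquad A=\Sigma\Sigma^T,\\
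L^av=\tfrac12\mathrm{tr}(A(\cdot,a)\nabla^2v)+\langle\beta(\cdot,a),\nabla v\rangle,\qquad \cL v=\max_{a\in\Gamma}L^av .
\end{gather*}
Matrices carry the Hilbert--Schmidt norm, and $C_{b,Lip}$ is the space of bounded Lipschitz functions on $\R^n$. The letters $c,C$ denote positive constants that may change.

A \emph{control from $x$} is a solution of
\[
dX_t=\beta(X_t,\alpha_t)dt+\Sigma(X_t,\alpha_t)dW_t,\qquad X_0=x,
\]
on some filtered probability space, where $W$ is a Brownian motion and $\alpha$ is progressive and $\Gamma$-valued. Define
\[
S^f_tg(x)=\sup E\Big[\int_0^tf(X_s)ds+g(X_t)\Big],\qquad P_t=S^0_t,
\]
where the supremum is over all controls from $x$. We use the representation of $G$-expectation in \cite{DHP} and the standard theory of controlled diffusions \cite{FS,HL} in the following form.

\begin{theorem}\label{facts}
\begin{description}
\item[(i)] For continuous $f,g$ of polynomial growth,
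$S^f_tg(x)=\hat{\mathbb E}[\int_0^tf(X^x_s)ds+g(X^x_t)]$.
For $f\in C_{b,Lip}$, the operators $S^f_t$ form a semigroup on $C_{b,Lip}$.
\item[(ii)] Given the past up to time $s$, the future of a control almost surely has the law of a control from $X_s$.
\item[(iii)] The laws of the controls from $x$ form a weakly compact set of measures on $C([0,\infty);\R^n)$.
\end{description}
\end{theorem}

For classical SDEs we also use weak existence for continuous coefficients of linear growth, uniqueness for the martingale problem of a Lipschitz equation, and the support theorem for elliptic diffusions \cite{SV}.

A \emph{sublinear expectation} on a vector lattice of functions containing the constants is a monotone, constant preserving, subadditive and positively homogeneous real functional.

\begin{definition}[\cite{HLWZ}]\label{def}
A sublinear expectation $\cE$ is invariant if $\cE[P_tf]=\cE[f]$ for all $t\ge0$ and all $f$ in its domain. It is ergodic if $\cE[f]=\lim_{T\to\infty}T^{-1}S^f_T0(x)$ for all such $f$ and all $x\in\R^n$.
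\end{definition}

\section{Invariant measures}

For $x\ne y$ let $e=(x-y)/|x-y|$, $\delta\beta=\beta(x,a)-\beta(y,a)$ and $\delta\Sigma=\Sigma(x,a)-\Sigma(y,a)$. The dissipativity assumption of \cite{HLWZ} can be written as follows.
\begin{description}
\item[(H2)] For some $p\ge1$ and $\eta>0$, $\ \langle x-y,\delta\beta\rangle+\frac{2p-1}2|\delta\Sigma|^2\le-\eta|x-y|^2$ for all $x,y,a$.
\end{description}
We work instead with the bounded function
\[
\ell(x,y,a)=\frac{\langle x-y,\delta\beta\rangle+\frac12|\delta\Sigma|^2-|\delta\Sigma^Te|^2}{|x-y|^2},
\]
which is the drift of the logarithm of the distance between two solutions driven by the same $\alpha$ and $W$. Our assumptions are these.
\begin{description}
\item[(A1)] There is $V\in C^2(\R^n)$ with $V\ge1$ and $V(x)\to\infty$ as $|x|\to\infty$, such that $\cL V\le\omega(C_0-V)$ for some $\omega>0$ and $C_0\ge1$.
\item[(A2)] There are $r_0\in(0,\infty]$, $M\ge0$, $\eta\in(0,1]$ and a bounded continuous function $k$ such that
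\begin{gather}
\ell(x,y,a)\le k(x)+M|\Sigma(y,a)^Te|^2\qquad\text{for }a\in\Gamma,\ 0<|x-y|<r_0,\label{a21}\\
\limsup_{T\to\infty}\ \sup_{|x|\le R}\frac1T\hat{\mathbb E}\Big[\int_0^Tk(X^x_t)dt\Big]<-\eta\qquad\text{for every }R.\label{a22}
\end{gather}
\end{description}
Call a nonempty closed set $F$ \emph{absorbing} if every control from a point of $F$ stays in $F$ forever, almost surely. Call it \emph{tenable} if at least one control does so. The geometric condition is the following.
\begin{description}
\item[(I)] Every tenable set meets every absorbing set.
\end{description}
Proposition \ref{suff} will show that (H2) implies all three conditions.

Under (A1), It\^o's formula gives, for every control from $x$,
\begin{equation}\label{lyap}
EV(X_t)\le e^{-\omega t}V(x)+C_0 .
\end{equation}
Hence the compact set $Q=\{V\le4C_0\}$ satisfies
\begin{equation}\label{half}
\PP(X_t\in Q)\ge\tfrac12\qquad\text{whenever }e^{-\omega t}V(x)\le C_0 .
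\end{equation}
Write $\|f\|_V=\sup|f|/V$, and similarly for other weights. Let $C_V$ be the space of continuous $f$ with $f/V\to0$ at infinity. By \eqref{lyap},
\begin{equation}\label{lip}
\|S^f_tg-S^{f'}_tg'\|_V\le(1+C_0)\big(\|g-g'\|_V+t\|f-f'\|_V\big).
\end{equation}
Since $C_{b,Lip}$ is dense in $C_V$, the semigroup property extends to $f,g\in C_V$. For $\gamma\in(0,1)$ and $\theta\in(0,1]$ set
\[
[f]_{\gamma,\theta}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{(1\wedge|x-y|)^\theta\,(V(x)^\gamma+V(y)^\gamma)} .
\]
Let $\cH\subset C_V$ be the vector lattice of functions for which one of these seminorms is finite.

\begin{lemma}\label{avg}
Under \emph{(A1)} and \emph{(A2)} there are $q_0,c_0>0$ such that every control from $x$ satisfies
\[
E\exp\Big(q_0\int_0^tk(X_s)ds\Big)\le CV(x)e^{-c_0t},\qquad t\ge0.
\]
\end{lemma}
\begin{proof}
Let $\bar k=\sup|k|$ and $R=16C_0(\bar k+1)/\eta$. Choose $T\ge2/\eta$ so large that $e^{-\omega T}R\le C_0$ and that $I=\int_0^Tk(X_s)ds$ has mean at most $-\eta T$ for all controls from $\{V\le R\}$. Put $N_0=\eta T/(4C_0)$. We claim that
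\[
E[I+N_0V(X_T)]\le\tfrac12N_0V(x)-1\qquad\text{for all }x.
\]
If $V(x)\le R$, the left side is at most $-\eta T+2C_0N_0\le-1$. If $V(x)>R$, then $EV(X_T)\le V(x)/4$ and $\bar kT+1\le N_0R/4$. This proves the claim.

As $I$ is bounded, for small $q_0>0$ we obtain
\[
E\big[e^{q_0I}(1+q_0N_0V(X_T))\big]\le1-q_0+\tfrac12q_0N_0V(x)+Cq_0^2V(x)\le(1-q_0)(1+q_0N_0V(x)).
\]
Iterate this with Theorem \ref{facts}(ii), and use $k\le\bar k$ on the last incomplete time interval.
\end{proof}

\begin{lemma}\label{coup}
Under \emph{(A1)} and \emph{(A2)} there are $q\in(0,1]$ and $N,\eta_1,C>0$ with the following property. Let $X$ be a control from $x$, let $y\ne x$, and let $\rho\in(0,r_0]$ be finite. On the same space there are a process $Y$, a stopping time $\tau$ and a probability density $Z>0$ such that $Y$ is a control from $y$ under $Z\,d\PP$, and
\[
EZ^2\le e^{C\rho^2},\qquad \PP(\tau\le t)\le C(\delta j_t^N/\rho)^q,\qquad
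E[|X_t-Y_t|^q;\tau>t]\le C(\delta j_t^Ne^{-\eta_1t})^q .
\]
Here $\delta=|x-y|$ and $j_t=\min\{V(x)+V(y),e^{\omega t}\}$.
\end{lemma}
\begin{proof}
Put $r=|\Sigma(y,a)^Te|^2$. Since $\ell-k$ is bounded, \eqref{a21} gives $\ell\le k+M'r/(1+r)$ for $|x-y|<r_0$, with some constant $M'$. Define
\[
u(x,y,a)=\frac{M'\,\Sigma(y,a)^T(x-y)}{1+r},\qquad\text{so that } |u|\le M'|x-y| .
\]
Let $\bar Y$ start at $y$ and solve
\[
d\bar Y=\beta(\bar Y,\alpha)dt+\Sigma(\bar Y,\alpha)\big(dW+u(X,\bar Y,\alpha)dt\big).
\]
The coefficients are locally Lipschitz off the diagonal. The process $\log|X-\bar Y|$ has the bounded drift $\ell-M'r/(1+r)$ and a martingale part $m$ with $d\langle m\rangle_t\le C_1dt$. Thus $|X-\bar Y|$ reaches neither $0$ nor $\infty$, and $\bar Y$ exists for all time. Moreover,
\[
|X_t-\bar Y_t|\le z_t:=\delta\exp\Big(\int_0^tk(X_s)ds+m_t\Big)
\]
until the first time that $z_t\ge r_0$.

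Take $\eta_1=c_0/(2q_0)$ and $q=\min\{1,q_0/2,\eta_1/C_1\}$. The Cauchy--Schwarz and Jensen inequalities and Lemma \ref{avg} give
\[
Ez_t^q\le\delta^qe^{C_1q^2t}\min\big\{(CV(x)e^{-c_0t})^{q/q_0},e^{q\bar kt}\big\}\le C(\delta j_t^Ne^{-\eta_1t})^q,
\]
where $N=\max\{1/q_0,(\bar k+2\eta_1)/\omega\}$. Let $\Xi_t=\sup_{s\le t}z_s+(\int_0^tz_s^2ds)^{1/2}$. The bounds on $k$ and $\langle m\rangle$ imply $E\sup_{[i,i+1]}z^q\le CEz_i^q$. Summing over integers $0\le i\le t$ gives $E\Xi_t^q\le C(\delta j_t^N)^q$.

Set $\tau=\inf\{t:\Xi_t\ge\rho\}$. Let $Y=\bar Y$ up to $\tau$, and continue $Y$ with $u=0$ afterwards. Since $\int_0^\tau|u|^2dt\le M'^2\rho^2$, Girsanov's theorem applies with
$Z=\exp(-\int_0^\tau u\,dW-\frac12\int_0^\tau|u|^2dt)$, and $EZ^2\le e^{M'^2\rho^2}$. The other two estimates follow from those for $\Xi_t$ and $z_t$.
\end{proof}

From now on fix $\gamma\in(0,1)$ and $0<\theta\le\min\{q(1-\gamma)/2,\gamma/(2N)\}$. Write $U=V^\gamma$ and $[f]=[f]_{\gamma,\theta}$. Decreasing $\theta$ decreases the seminorm, so the restriction on $\theta$ loses nothing.

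\begin{lemma}\label{ly}
Under \emph{(A1)} and \emph{(A2)}, for all $t\ge0$,
\[
[S^f_tg]\le C\|g\|_U+Ce^{-\eta_1\theta t}[g]+Ct[f].
\]
In particular, $P_t\cH\subset\cH$.
\end{lemma}
\begin{proof}
We may assume $f(0)=0$, so that $\|f\|_U\le C[f]$. Pairs with $\delta=|x-y|\ge1\wedge r_0^2$ are covered by the bound $P_sU\le CU$, which follows from \eqref{lyap}.

For the other pairs, apply Lemma \ref{coup} with $\rho=\sqrt\delta$ to an arbitrary control from $x$. Fix $s\ge0$ and put $\pi=(1\wedge Z)\one_{\{\tau>s\}}$. Then
\begin{equation}\label{split}
Eg(X_s)-E[Zg(Y_s)]=E[\pi(g(X_s)-g(Y_s))]+E[(1-\pi)g(X_s)]-E[(Z-\pi)g(Y_s)].
\end{equation}
The nonnegative weights $1-\pi$ and $Z-\pi$ have the same mean
\[
1-E\pi\le\PP(\tau\le s)+(EZ^2-1)^{1/2}\le C(\delta j_s^{2N})^{q/2}.
\]
By the choice of $\theta$,
\[
(1-E\pi)^{1-\gamma}\le C\delta^\theta j_s^\gamma,\qquad
\big(E[\pi|X_s-Y_s|^{\theta/(1-\gamma)}]\big)^{1-\gamma}\le C\delta^\theta j_s^\gamma e^{-\eta_1\theta s}.
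\]
Also, \eqref{lyap} gives $EV(X_s)+E[ZV(Y_s)]\le C(V(x)+V(y))/j_s$. Apply H\"older's inequality with exponents $1/(1-\gamma)$ and $1/\gamma$ to each term of \eqref{split}. The powers of $j_s$ cancel, and
\[
Eg(X_s)-E[Zg(Y_s)]\le C\delta^\theta(U(x)+U(y))\big(\|g\|_U+e^{-\eta_1\theta s}[g]\big).
\]
Use this for $g$ at time $t$ and for $f$ at each time $s\le t$. Take the supremum over $X$, and then exchange $x$ and $y$.
\end{proof}

\begin{lemma}\label{conv}
Assume \emph{(A1)}, \emph{(A2)} and \emph{(I)}. For each $f\in C_{b,Lip}$, $P_tf$ converges in $C_V$ to a constant.
\end{lemma}
\begin{proof}
\emph{Step 1: the limit set.} By Lemma \ref{ly} and the Arzel\`a--Ascoli theorem, the orbit of $f$ is relatively compact in $C_V$. Its set $\cO$ of limit points as $t\to\infty$ is compact and uniformly bounded, and $P_t\cO=\cO$.

By \eqref{lip}, the metric $\sup_{t\ge0}\|P_tg-P_tg'\|_V$ is equivalent to that of $C_V$, and each $P_t$ is nonexpansive for it. A nonexpansive surjection of a compact metric space onto itself is an isometry. Hence $(P_t)$ extends to a group on $\cO$. Every forward orbit is dense in $\cO$: if $P_{t_j}f\to g$ and $P_{t_j+s_j}f\to g'$ with $s_j\ge0$, then $P_{s_j}g\to g'$.

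Let $m^+$ and $m^-$ be the supremum and infimum of $g(x)$ over $\cO\times\R^n$. From $g=P_tP_{-t}g$ and \eqref{half} we get $m^+\le\frac12m^++\frac12\max_{\cO\times Q}g(x)$. Thus $m^+$ is attained, and likewise $m^-$. It suffices to prove $m^+=m^-$.

\emph{Step 2: a tenable set.} Let $g(x)=m^+$. Choose controls $X^j$ from $x$ with $E(P_{-j}g)(X^j_j)\ge m^+-1/j$. By conditioning, $E(P_{-s}g)(X^j_s)\ge m^+-1/j$ for $s\le j$. Theorem \ref{facts}(iii) then gives a control with $(P_{-s}g)(X_s)=m^+$ almost surely, for each $s$. So the closed set $F'=\{y:\max_{g\in\cO}g(y)=m^+\}$ is tenable.

\emph{Step 3: an absorbing set.} Call a nonempty closed set $\cC\subset\cO\times\R^n$ \emph{stable} if
\[
\{P_{-t}g\}\times\mathrm{supp}\,\mathrm{Law}(X_t)\subset\cC
\]
whenever $(g,x)\in\cC$, $t\ge0$ and $X$ is a control from $x$. The set $\{(g,x):g(x)=m^-\}$ is stable, because $g(x)\ge E(P_{-t}g)(X_t)$. Every stable set meets the compact set $\cO\times Q$. By Zorn's lemma there is a minimal stable set $\cC$ on which $g(x)=m^-$. Each translate $\cC_s=\{(P_sg,x):(g,x)\in\cC\}$ is minimal too, so it either equals $\cC$ or is disjoint from it.

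Fix $(g,x)\in\cC$ and a control $X$ from $x$. Choose $x_s\in\mathrm{supp}\,\mathrm{Law}(X_s)$ with $x_s\to x$ as $s\downarrow0$. Then $(g,x_s)\in\cC_s$. Suppose $\cC_s\cap\cC=\emptyset$. Take a Lipschitz function $\varphi:\cO\times\R^n\to[0,1]$ equal to $0$ on $\cC$ and to $1$ on $\cC_s\cap(\cO\times Q)$, and put $\varphi_t=\varphi(P_{-t}g,\cdot)$. Then $P_t\varphi_t(x)=0$, whereas $P_t\varphi_t(x_s)\ge\frac12$ for large $t$. Since $\|\varphi_t\|_U\le1$ and $\sup_t[\varphi_t]<\infty$, letting $t\to\infty$ in Lemma \ref{ly} yields
\[
\tfrac12\le C|x-x_s|^\theta(U(x)+U(x_s)),
\]
with $C$ independent of $s$. This is false for small $s$. Therefore $\cC_s=\cC$ for all small $s$, and hence for all $s\ge0$.

As orbits are dense, $\cC=\cO\times F$ for an absorbing set $F$. By (I) there is a point in $F\cap F'$, and evaluating there gives $m^+=m^-$.
\end{proof}

\begin{theorem}\label{main}
Assume \emph{(H1)}, \emph{(A1)} and \emph{(A2)}. The following are equivalent.
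\begin{description}
\item[(i)] Condition \emph{(I)} holds.
\item[(ii)] There is exactly one invariant expectation on $\cH$.
\item[(iii)] There is a functional $\bar\Lambda$ on $\cH$ such that, for each $\gamma\in(0,1)$ and $\theta\in(0,1]$, there are $C,\lambda>0$ with
\[
|P_tf(x)-\bar\Lambda[f]|\le C[f]_{\gamma,\theta}\,V(x)^\gamma e^{-\lambda t}\qquad\text{for all }f\in\cH,\ x\in\R^n,\ t\ge0 .
\]
\end{description}
In this case $\bar\Lambda$ is the invariant expectation, and there is a weakly compact set $\bar{\mathcal P}$ of probability measures such that $\bar\Lambda[f]=\max_{\mu\in\bar{\mathcal P}}\int f\,d\mu$ for all $f\in\cH$.
\end{theorem}
\begin{proof}
\textbf{Convergence.} Assume (I). By Lemma \ref{conv} and \eqref{lip}, $P_tg$ converges to a constant $\bar\Lambda[g]$ for every $g\in C_V$, uniformly on compact subsets of $C_V$. Clearly $\bar\Lambda$ is an invariant sublinear expectation, and $|\bar\Lambda[g]|\le C_0\|g\|_V$.

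The set $\mathcal B=\{g:g(0)=0,\ [g]\le1\}$ is compact in $C_V$, so $\eps_t=\sup_{g\in\mathcal B}\|P_tg-\bar\Lambda[g]\|_V\to0$. For $g\in\mathcal B$, \eqref{lyap} also gives $|P_tg-\bar\Lambda[g]|\le C(e^{-\omega\gamma t}U+1)$. Since $\min\{1,\eps_tV\}\le\eps_t^\gamma U$, we obtain
\[
\|P_tg-\bar\Lambda[g]\|_U\le C(e^{-\omega\gamma t}+\eps_t^\gamma)[g].
\]
We also have $\|S^f_tg-P_tg\|_U\le Ct[f]$ when $f(0)=0$, and $[S^f_tg]\le C[g]+Ct[f]$ by Lemma \ref{ly}. Applying that lemma to the function $S^f_tg-\bar\Lambda[g]$ gives
\[
[S^f_{2t}g]\le C(e^{-\omega\gamma t}+\eps_t^\gamma+e^{-\eta_1\theta t})[g]+Ct[f].
\]
Fix $t$ for which the coefficient of $[g]$ is at most $\frac12$, and iterate. For some $\lambda>0$,
\begin{equation}\label{key}
[S^f_tg]\le Ce^{-\lambda t}[g]+C[f],\qquad t\ge0 .
\end{equation}
Now (iii) follows from $\bar\Lambda[g]=\bar\Lambda[P_tg]$ and $|P_tg(x)-\bar\Lambda[P_tg]|\le[P_tg](U(x)+\bar\Lambda[U])$.

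\textbf{Uniqueness.} Assume (I), let $\cE$ be invariant on $\cH$, and let $f\in\cH$. Put $g_j=|P_jf-\bar\Lambda[f]|$. By \eqref{key} and (iii), $g=\sum_{j\ge1}jg_j$ belongs to $\cH$. Hence $|\cE[f]-\bar\Lambda[f]|\le\cE[g_j]\le\cE[g]/j\to0$.

\textbf{Necessity.} Let an absorbing set $F$ and a tenable set $F'$ be disjoint, and let $X$ be a control that stays in $F'$. Take a Lipschitz function $f:\R^n\to[0,1]$ equal to $0$ on $F$ and to $1$ on $F'\cap Q$. Then
\begin{equation}\label{fail}
P_tf=0\ \text{ on }F\text{ for all }t,\qquad Ef(X_t)\ge\tfrac12\ \text{ for large }t.
\end{equation}
So (iii) fails. For each $x$, the functional $g\mapsto\limsup_{t\to\infty}P_tg(x)$ is an invariant sublinear expectation on $\cH$. By \eqref{fail} two of these differ, so (ii) fails.

\textbf{Representation.} We follow \cite{HLWZ}. If $f_i\downarrow0$ in $\cH$, then $\|f_i\|_V\to0$ by Dini's theorem, so $\bar\Lambda[f_i]\to0$. By the Hahn--Banach and Daniell--Stone theorems, $\bar\Lambda$ is the maximum of the probability measures that it dominates. These satisfy $\int Vd\mu\le C_0$, so they form a tight and weakly closed set.
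\end{proof}

\begin{proposition}\label{suff}
Conditions \emph{(A1)}, \emph{(A2)} and \emph{(I)} all hold in each of the following cases.
\begin{description}
\item[(a)] \emph{(A1)} holds, and \emph{(A2)} holds with $r_0=\infty$.
\item[(b)] \emph{(H2)} holds.
\item[(c)] \emph{(A1)} holds, and $A(x,a)$ is positive definite for all $x$ and $a$.
\end{description}
\end{proposition}
\begin{proof}
(a) Suppose that $X$ stays in a closed set $F'$ disjoint from an absorbing set $F$. Apply Lemma \ref{coup} with $y\in F$ and with $\rho$ so large that $\PP(\tau<\infty)\le\frac14$. As $Z>0$, $Y$ stays in $F$. For large $t$, the event $\{\tau>t,\ X_t\in Q\}$ has probability at least $\frac14$. On it, $|X_t-Y_t|\ge\mathrm{dist}(F'\cap Q,F)>0$. This contradicts the last estimate of that lemma.

(b) We have $\ell\le-\eta$, so (A2) holds with $r_0=\infty$, $M=0$ and constant $k$. By (H1), condition (H2) persists with $\eta/2$ in place of $\eta$ and some $p'>p$ in place of $p$. Let $V=(1+|x|^2)^{p'}$. Then
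\[
L^aV\le2p'(1+|x|^2)^{p'-1}\big(\langle x,\beta(x,a)\rangle+\tfrac{2p'-1}2|\Sigma(x,a)|^2\big).
\]
Taking $y=0$ in (H2) bounds the last factor by $-\frac\eta2|x|^2+C(1+|x|)$. So (A1) holds, and (a) applies.

(c) Let $C_1>0$ bound $\ell$. Take $k$ continuous with values in $[-1,C_1]$, equal to $-1$ on $\{V\le R\}$ and to $C_1$ on $\{V\ge R+1\}$. By compactness, \eqref{a21} holds with $r_0=1$ and large $M$. Since $k\le-1+(1+C_1)V/R$, \eqref{lyap} gives \eqref{a22} when $R$ is large. By the support theorem the only absorbing set is $\R^n$, so (I) holds.
\end{proof}

\begin{remark}{\upshape
In case (b), the choice $\gamma=p/p'$ covers the class $C_{2p,Lip}$ of \cite{HLWZ}, whose functions have local Lipschitz constant $O(1+|x|^{2p-1})$, with the same weight $1+|x|^{2p}$. Thus the representation by measures holds on all of $C_{2p,Lip}$; in \cite{HLWZ} it is obtained on $C_{2p-1,Lip}$. Our rate $\lambda$ is not explicit, whereas under (H2) the rate in \cite{HLWZ} is $\eta$. Case (c) is the setting of \cite{ZZ2}, where Borel test functions are also allowed. The next example shows that they cannot be allowed in Theorem \ref{main}.
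}\end{remark}

\begin{example}{\upshape
Let $d=1$, $\Gamma=[\underline\sigma^2,\bar\sigma^2]\subset(0,2)$, $\varphi(u)=u^2\wedge10$ and $\varsigma\in\R$. Consider
\[
dX^1=-X^1dt+dB,\qquad dX^2=\big(-X^2+\varphi(X^1)\sin X^2\big)dt+\varsigma\,d\langle B\rangle .
\]
The second direction has no noise and is expanded at rate $9$ at some points. Condition (A1) holds with $V=1+|x|^2$, and for every $\eps>0$,
\[
\ell\le-1+\varphi(x_1)+7|e_1|\le-1+\eps+\varphi(x_1)+C_\eps e_1^2 .
\]
Since $E|X^1_t|^2\le e^{-2t}x_1^2+\bar\sigma^2/2$, (A2) holds with $r_0=\infty$ for small $\eps$, and Theorem \ref{main} gives exponential convergence. When $\varsigma=0$, the line $\{x_2=0\}$ is neither left nor entered. Its indicator is then fixed by $P_t$, so there is no smoothing and no convergence to a constant for Borel functions.
}\end{example}

\begin{example}{\upshape
Let $n=d=1$, $h=0$ and $\Gamma\subset(0,\infty)$. Take $b(x)=x$ for $|x|\le1$, $b(x)=2\,\mathrm{sgn}\,x-x$ otherwise, and $\sigma(x)=(2-|x|)^+$. Then (A1) holds, and (A2) holds with $k=-1$ and $r_0=\frac14$. But $\{2\}$ and $\{-2\}$ are absorbing, so (I) is not automatic.

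Next take $b(x)=-x^3/(1+x^2)$ and $\sigma=0$. Then (A1) and (I) hold, and \eqref{a21} holds with $k=0$. Convergence is only of order $t^{-1/2}$, so the negative bound in \eqref{a22} cannot be relaxed to a nonpositive one.
}\end{example}

\section{Ergodic measures}

The ergodic expectation also comes from \eqref{key}, with no non-degeneracy assumption on $G$.

\begin{theorem}\label{erg}
Assume \emph{(H1)}, \emph{(A1)} and \emph{(A2)}. An ergodic expectation $\Lambda$ on $\cH$ exists if and only if \emph{(I)} holds. In that case $\Lambda\le\bar\Lambda$, $\Lambda$ is represented by a weakly compact subset of $\bar{\mathcal P}$, and
\[
\big|T^{-1}S^f_T0(x)-\Lambda[f]\big|\le C_{\gamma,\theta}[f]_{\gamma,\theta}\,V(x)^\gamma\,T^{-1}.
\]
\end{theorem}
\begin{proof}
Necessity follows from \eqref{fail}. Assume (I) and put $I_t=S^f_t0$. By \eqref{key}, $[I_t]\le C[f]$. Since $I_{t+s}=S^f_tI_s$,
\[
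|I_{t+s}(0)-I_t(0)-I_s(0)|\le P_t\big(|I_s-I_s(0)|\big)(0)\le C[f].
\]
Apply Fekete's lemma to the locally bounded subadditive functions $C[f]\pm I_t(0)$. It gives a number $\Lambda[f]$ with $|I_t(0)-t\Lambda[f]|\le C[f]$, and the estimate follows. The functional $\Lambda$ is a sublinear expectation, being a limit of such. Finally, $I_T\le\int_0^TP_tf\,dt$ gives $\Lambda\le\bar\Lambda$, and the representation follows as in Theorem \ref{main}.
\end{proof}

We now compare the two notions. \emph{From here through Theorem \ref{dich}, only (H1) is assumed.} An \emph{upper expectation} is a functional $\cE[f]=\sup_{\mu\in\mathcal P}\int f\,d\mu$ on bounded Borel functions, where $\mathcal P$ is a nonempty set of probability measures. We call it invariant, or ergodic, if its restriction to $C_{b,Lip}$ is. Its \emph{support} $K$ is the smallest closed set of full measure for every $\mu\in\mathcal P$. Thus $\cE[f]$ depends only on $f|_K$, and $\cE[\one_D]>0$ for every open set $D$ that meets $K$.

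\begin{definition}
A point $x$ is certain if $(A(x,a),\beta(x,a))$ does not depend on $a\in\Gamma$. It is a rest point if $A(x,a)=0$ and $\beta(x,a)=0$ for some $a\in\Gamma$.
\end{definition}

The certain points form a closed set, and so do the rest points.

\begin{lemma}\label{basic}
Let $\cE$ be an upper expectation. If it is ergodic, then
\begin{equation}\label{stat}
\cE[-\cL v]\le0\qquad\text{for all }v\in C_c^\infty(\R^n).
\end{equation}
If it is invariant, then $K$ is absorbing, and every smooth compactly supported $\psi$ on $[t_0,t_1]\times\R^n$ satisfies
\begin{equation}\label{comp}
\cE[\psi_{t_1}]\le\cE[\psi_{t_0}]+\int_{t_0}^{t_1}\cE[(\partial_t\psi_t-\cL\psi_t)^+]dt .
\end{equation}
\end{lemma}
\begin{proof}
For every control, It\^o's formula gives $-E\int_0^T\cL v(X_t)dt\le2\sup|v|$. This proves \eqref{stat}.

Let $\cE$ be invariant, and let $f=1\wedge\mathrm{dist}(\cdot,K)$. Then $\cE[P_tf]=0$, so the continuous function $P_tf\ge0$ vanishes on $K$. Hence $K$ is absorbing.

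The functions $L^a\psi_t$ are uniformly Lipschitz and have a common compact support, and $E|X_s-x|\le C(1+|x|)\sqrt s$ for $s\le1$. It follows that $E|L^a\psi_t(X_s)-L^a\psi_t(x)|\le C\sqrt s$ for all $x$; for large $|x|$ use Markov's inequality. It\^o's formula with constant $\alpha$ therefore gives $P_s\psi_t\ge\psi_t+s\cL\psi_t-Cs^{3/2}$. Consequently,
\[
\psi_{t+s}\le P_s\psi_t+s(\partial_t\psi_t-\cL\psi_t)^++Cs^{3/2}.
\]
Apply $\cE$, sum over a partition of $[t_0,t_1]$, and let its mesh tend to zero.
\end{proof}

The next four lemmas examine the process through one smooth function $w:\R^n\to\R$. Put
\[
s^a=\langle A(\cdot,a)\nabla w,\nabla w\rangle,\qquad \underline s=\min_{a\in\Gamma}s^a,\qquad \bar s=\max_{a\in\Gamma}s^a .
\]
A \emph{cutoff at $x_0$} is a function $\chi=\zeta^2$, where $\zeta\in C_c^\infty(\R^n;[0,1])$ equals $1$ near $x_0$. For a smooth function $H$ of one variable,
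\begin{equation}\label{prod}
L^a(\chi H(w))=\chi\big(\tfrac12s^aH''(w)+H'(w)L^aw\big)+H'(w)\langle A\nabla w,\nabla\chi\rangle+H(w)L^a\chi ,
\end{equation}
and $|\langle A\nabla w,\nabla\chi\rangle|\le C\sqrt{\chi s^a}$ by the Cauchy--Schwarz inequality.

We say that $w$ has \emph{bounded density at $x_0$} under $\cE$ if there are an open ball $D$ centred at $x_0$, a compact interval $J\supset w(D)$ and a constant $C$ such that
\begin{equation}\label{dens}
\cE[\one_D\,\phi(w)]\le C\int_J\phi(y)dy\qquad\text{for all continuous }\phi\ge0 .
\end{equation}

\begin{lemma}\label{bd}
Let $\cE$ be ergodic. Then $w$ has bounded density at $x_0$ in each of these cases:
\begin{description}
\item[(a)] $\underline s(x_0)>0$;
\item[(b)] $\bar s=0$ on $K$ near $x_0$, and $\min_aL^aw(x_0)>0$.
\end{description}
\end{lemma}
\begin{proof}
By uniform approximation we may assume that $\phi$ is smooth. Take a cutoff $\chi$ at $x_0$ with small support, and a compact interval $J\supset w(\mathrm{supp}\,\chi)$. Solve $H''=\phi$ in case (a), and $H'=\phi$ in case (b), with zero initial data at the left endpoint of $J$. In both cases \eqref{prod} gives, on $K$,
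\[
-\cL(-\chi H(w))=\min_aL^a(\chi H(w))\ge c\,\chi\phi(w)-C\int_J\phi .
\]
Now apply \eqref{stat}.
\end{proof}

Invariance has the opposite effect, because a time-dependent control can concentrate mass near a level set of $w$.

\begin{lemma}\label{unbd}
Let $\cE$ be invariant and $x_0\in K$. Then $w$ does not have bounded density at $x_0$ in either of these cases:
\begin{description}
\item[(a)] $\underline s(x_0)<\bar s(x_0)$;
\item[(b)] $\bar s=0$ on $K$ near $x_0$, and $L^aw(x_0)$ depends on $a$.
\end{description}
\end{lemma}
\begin{proof}
Suppose that \eqref{dens} holds. We may shrink $D$, and we take a cutoff $\chi$ at $x_0$ supported in $D$. In each case we find a continuous $\Psi\ge0$, positive on $[-\frac12,\frac12]$, such that
\begin{equation}\label{small}
\cE\big[\chi\,\Psi((w-y)/r)\big]\le Cr^2\qquad\text{for all }y\in\R\text{ and all small }r>0 .
\end{equation}
Covering $J$ by $O(1/r)$ intervals of length $r$ then gives $\cE[\chi]\le Cr$. So $\cE[\chi]=0$, which contradicts $x_0\in K$.

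(a) Choose $a_1,a_2\in\Gamma$ and $0<s_1<\kappa_1<\kappa_2<s_2$ such that $s^{a_1}\le s_1$ and $s^{a_2}\ge s_2$ on $D$. Define
\[
\kappa(z)=\kappa_2-\frac{\kappa_2-\kappa_1}{1+z^2},\qquad \Psi(z)=\exp\Big(-\int_0^z\frac{u\,du}{\kappa(u)}\Big).
\]
Differentiating $\kappa\Psi'+z\Psi=0$ gives $\kappa\Psi''+z\Psi'+\Psi=z\kappa'\Psi/\kappa$. With $\delta=\min\{\kappa_1-s_1,s_2-\kappa_2\}$, it follows that
\begin{equation}\label{ode}
\max\{s_1\Psi'',s_2\Psi''\}+z\Psi'+\Psi\ge\Big(\frac{z\kappa'}\kappa+\delta\frac{|\Psi''|}\Psi\Big)\Psi\ge2\nu\Psi
\end{equation}
for some $\nu>0$. Indeed, the bracket is continuous and tends to infinity with $|z|$. It is positive because $z\kappa'>0$ for $z\ne0$ and $\Psi''(0)\ne0$.

Let $\psi_t=t^{\nu-1/2}\chi\Psi(z)$, where $z=(w-y)/\sqrt t$ and $0<t\le1$. Then
$\partial_t\psi_t=\frac12t^{\nu-3/2}\chi\,((2\nu-1)\Psi-z\Psi')$.
By \eqref{prod} and \eqref{ode},
\[
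\partial_t\psi_t-\cL\psi_t\le Ct^{\nu-1}\one_D\,(\Psi+|\Psi'|)(z).
\]
By \eqref{dens}, the right side has upper expectation at most $Ct^{\nu-1/2}$, and $\cE[\psi_{t_0}]\le Ct_0^\nu$. Letting $t_0\downarrow0$ in \eqref{comp} gives $\cE[\psi_t]\le Ct^{\nu+1/2}$. This is \eqref{small} with $r=\sqrt t$.

(b) Choose $a_1,a_2\in\Gamma$, $m\in\R$ and $\delta>0$ such that $L^{a_1}w\le m-\delta$ and $L^{a_2}w\ge m+\delta$ on $D$. Let $\Psi$ be a smooth bump supported in $[-1,1]$. Put $\psi_t=\chi\Psi(z)$, where $z=(w-y+mt)/(\delta t)$. Then
\[
\partial_t\psi_t=\chi\,\frac{(m-\delta z)\Psi'(z)}{\delta t}\le\chi\max_{i=1,2}\frac{\Psi'(z)L^{a_i}w}{\delta t}.
\]
On $K\cap D$ we have $A\nabla w=0$, so \eqref{prod} gives $\partial_t\psi_t-\cL\psi_t\le C\one_D\Psi(z)$ on $K$. By \eqref{dens} and \eqref{comp}, $\cE[\psi_t]\le Ct_0+Ct^2$. Let $t_0\downarrow0$. As $y$ is arbitrary, this is \eqref{small} with $r=\delta t$.
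\end{proof}

\begin{lemma}\label{noise}
Let $\cE$ be invariant and ergodic, and let $x_0\in K$. If $\min_a\langle A(x_0,a)\xi,\xi\rangle>0$ for some $\xi\in\R^n$, then $x_0$ is certain.
\end{lemma}
\begin{proof}
\emph{Step 1: the diffusion matrix.} The hypothesis persists for $x$ in a ball $D$ about $x_0$ and $\xi$ in an open set. Apply Lemmas \ref{bd}(a) and \ref{unbd}(a) with $w=\langle\xi,\cdot\rangle$. They show that $\langle A(x,a)\xi,\xi\rangle$ is independent of $a$ for these $\xi$ and all $x\in K\cap D$. A quadratic form is determined by its values on an open set, so $A(x,a)$ is independent of $a$ on $K\cap D$.

Suppose that $x_0$ is not certain. Then there are $a_0\pm\hat a\in\Gamma$ such that $\Delta=\hat a_{ij}h_{ij}$ does not vanish at $x_0$. Choose $\xi$ in the above open set, and the sign of $\hat a$, so that $\langle\xi,\Delta(x_0)\rangle>0$. Put $w=\langle\xi,\cdot\rangle$ and $s=s^{a_0}$. After shrinking $D$, both $s$ and $\langle\xi,\Delta\rangle$ have positive lower bounds on $D$, and \eqref{dens} holds. Take a cutoff $\chi$ supported in $D$ and equal to $1$ on a ball $D'$ about $x_0$.

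\emph{Step 2: an upper bound.} For an integer $N\ge1$ and $\eps>0$ let
\[
\phi(y)=\sum_{j=1}^N2^{-j}\sin(2^jy),\qquad g=\eps^{-1}\chi s\,\phi''(w/\eps)\in C_{b,Lip} .
\]
For $v=\eps\chi\phi(w/\eps)$, formula \eqref{prod} gives $|L^av-\frac12g|\le C\one_D|\phi'(w/\eps)|+C\eps$ on $K$, for all $a$. Apply \eqref{stat} to $v$ and $-v$, and then \eqref{dens}. By orthogonality of the cosines,
\begin{equation}\label{upper}
\limsup_{\eps\to0}\big(\cE[g]+\cE[-g]\big)\le C\int_0^{2\pi}|\phi'|\le C\sqrt N,
\end{equation}
with $C$ independent of $N$.

\emph{Step 3: two controls.} Let $R\ge1$ and $T=R\eps^2$. For $0\le r\le R$, put $\vartheta(r,y)=-\cos(2^jy)$ if $4^{-j}<R-r\le2\cdot4^{-j}$ for some $1\le j\le N$, and $\vartheta(r,y)=0$ otherwise. These $N$ time intervals are disjoint. For $x\in K\cap D'$ and $i=0,1$, let $X^i$ start at $x$ and solve the Lipschitz equation
\[
dX^i=\Big(\beta(X^i,a_0)+i\,\vartheta\big(t/\eps^2,w(X^i)/\eps\big)(\chi\Delta)(X^i)\Big)dt+\Sigma(X^i,a_0)dW .
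\]
The process $X^0$ is a control, and $X^1$ has the law of a control. To see the latter, take a weak solution of the controlled equation with the $\Gamma$-valued feedback $a_0+\chi\,\vartheta(t/\eps^2,w/\eps)\hat a$. It stays in $K$ by Lemma \ref{basic}. By Step 1 it therefore solves the martingale problem of $X^1$.

Put $Y_r=\eps^{-1}(w(x)+\langle\xi,\Sigma(x,a_0)W_{\eps^2r}\rangle)$. This is a Brownian motion with variance parameter $s(x)$. Fix $N$ and $R$, and let $\eps\to0$. The added drift is bounded, so the Burkholder--Davis--Gundy and Gronwall inequalities give
\[
X^i_t-x=O(\eps),\qquad X^1_t-X^0_t=O(\eps^2),\qquad w(X^i_t)/\eps=Y_{t/\eps^2}+O(\eps)
\]
in $L^4$, uniformly in $t\le T$ and $x$. Inserting these into the equation for the difference yields
\[
X^1_T-X^0_T=\eps^2\Delta(x)\int_0^R\vartheta(r,Y_r)dr+O(\eps^3).
\]
Since $\chi s$ is Lipschitz, a Taylor expansion of $\phi''$ now gives
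\begin{equation}\label{gain}
Eg(X^1_T)-Eg(X^0_T)=s(x)\langle\xi,\Delta(x)\rangle\int_0^RE[\phi'''(Y_R)\vartheta(r,Y_r)]dr+O(\eps).
\end{equation}

\emph{Step 4: a lower bound.} We have
\[
E[\phi'''(Y_R)\mid Y_r]=-\sum_{j=1}^N4^je^{-s(x)4^j(R-r)/2}\cos(2^jY_r).
\]
As $R\to\infty$, the law of $Y_r$ modulo $2\pi$ tends to the uniform law, uniformly in $x\in D'$ and $r\ge R-1$. So the integral in \eqref{gain} tends uniformly to
\[
\sum_{j=1}^N\frac{4^j}2\int_{4^{-j}}^{2\cdot4^{-j}}e^{-s(x)4^ju/2}du\ge\frac N2e^{-s(x)}.
\]
Given $N$, choose $R$ large and then $\eps$ small. Then $P_Tg+P_T(-g)\ge cN$ on $K\cap D'$, with $c$ independent of $N$. This function is nonnegative everywhere, so invariance gives
\[
cN\,\cE[\one_{D'}]\le\cE[P_Tg+P_T(-g)]\le\cE[g]+\cE[-g].
\]
For large $N$ this contradicts \eqref{upper}.
\end{proof}

It remains to treat noise that the control can switch off. This occurs only for degenerate $G$.

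\begin{lemma}\label{switch}
Let $\cE$ be invariant and ergodic, and let $x_0\in K$. If $\min_aL^aw(x_0)>0$ and $\underline s=0$ on $K$ near $x_0$, then $\bar s(x_0)=0$.
\end{lemma}
\begin{proof}
Suppose not. After multiplying $w$ by a constant, there is a ball $D$ about $x_0$ on which $4\le L^aw\le m$ for all $a$ and $\bar s\ge s_0>0$, while $\underline s=0$ on $K\cap D$. Let $\chi$ be a cutoff at $x_0$ supported in $D$. Let $0<\eps\le\frac1{16}$, $z=w/\eps$ and $p(z)=|\sin(z/2)|$. Constants below do not depend on $\eps$.

Take $v=\eps\chi\cos(z+\pi/4)$. Where $p(z)\le\frac14$, both $\sin(z+\pi/4)$ and $\cos(z+\pi/4)$ are at least $\frac14$. There, \eqref{prod} and Young's inequality give
\[
-L^av\ge\chi+\frac{\chi s^a}{8\eps}-C\sqrt{\chi s^a}-C\eps\ge\chi-C\eps .
\]
Elsewhere, $-L^av\ge-C\chi/\eps-C\eps$. So for some constant $C_2$, \eqref{stat} gives
\begin{equation}\label{slab}
\cE\big[\chi-C_2\eps^{-1}\chi\one_{\{p(z)>1/4\}}\big]\le C\eps .
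\end{equation}

We contradict this by diffusing until $p(z)$ is small and then switching the noise off. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[\eps,\infty)$. Then $r-\eps\le\Theta(r)\le r^+\Theta'(r)$. Set
\[
\lambda_0=\frac{s_0}{256},\qquad\lambda=\frac{\lambda_0}{\eps^2},\qquad\mu=\frac{m+\lambda_0}\eps,\qquad T=\frac1{16\mu}.
\]
For $0\le t\le T$ define $u_t=e^{-\lambda t}\chi\,\Theta(r)$, where $r=p(z)-\frac18+\mu t$. This function vanishes where $p\le\frac1{16}$, so it is smooth. By \eqref{prod},
\[
e^{\lambda t}(L^a-\partial_t)u_t\le\chi\Big(\frac{s^a}{2\eps^2}(\Theta''p'^2+\Theta'p'')-\frac{\lambda_0}\eps\Theta'+\frac{\lambda_0}{\eps^2}\Theta\Big)+\frac C\eps\sqrt{\chi s^a}+C .
\]
Consider a point of $K\cap D$. If $r\le\eps$, choose $a$ with $s^a=0$. As $\Theta\le\eps\Theta'$, the right side is at most $C$. If $r>\eps$, choose $a$ with $s^a\ge s_0$. Now $\Theta''=0$, $\Theta'=1$, $\Theta\le1$ and $p''=-p/4\le-\frac1{64}$. The bracket is at most $-s^a/(256\eps^2)$, so by Young's inequality the right side is again at most $C$.

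Hence $\psi_t=\chi-16C_2\eps^{-1}u_t$ satisfies $\partial_t\psi_t-\cL\psi_t\le C+C\eps^{-1}e^{-\lambda t}$ on $K$. The integral of this bound over $[0,T]$ is $O(\eps)$. Since $u_0\ge\chi/16$ where $p>\frac14$, \eqref{slab} gives $\cE[\psi_0]\le C\eps$. By \eqref{comp}, $\cE[\psi_T]\le C\eps$, and therefore
\[
\cE[\chi]\le C\eps+16C_2\eps^{-1}e^{-\lambda T}.
\]
As $\lambda T=c/\eps$, letting $\eps\to0$ gives $\cE[\chi]=0$. This contradicts $x_0\in K$.
\end{proof}

\begin{theorem}\label{dich}
Assume only \emph{(H1)}. Let $\cE$ be an upper expectation with support $K$ that is both invariant and ergodic. Then at least one of the following holds.
\begin{description}
\item[(a)] Every point of $K$ is certain, and $\cE$ is given by a single probability measure.
\item[(b)] Every point of $K$ is a rest point, and $\cE$ is the maximal distribution on $K$, that is, $\cE[f]=\sup_Kf$ for $f\in C_{b,Lip}$.
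\end{description}
\end{theorem}
\begin{proof}
\emph{Step 1: each point of $K$ is certain or a rest point.} Let $O$ be the open set of points that are neither, and suppose $x_0\in K\cap O$. The set $\{(A(x_0,a),\beta(x_0,a)):a\in\Gamma\}$ is compact and convex, has more than one point, and does not contain the origin. The linear functionals that are strictly positive on it form a nonempty open set, so one of them is not constant on it. Hence there is a quadratic polynomial $w$ such that $L^aw(x_0)$ is positive for all $a$ and depends on $a$.

Choose a ball $D\subset O$ about $x_0$ on which $\min_aL^aw>0$. By Lemma \ref{noise}, $\underline s=0$ on $K\cap D$. By Lemma \ref{switch}, $\bar s=0$ on $K\cap D$. Lemmas \ref{bd}(b) and \ref{unbd}(b) now contradict each other at $x_0$.

\emph{Step 2: $K$ contains no rest point.} Then every point of $K$ is certain. As $K$ is absorbing, all controls from a given $x\in K$ solve the martingale problem for one fixed $L^a$, so they have the same law. Thus $S^f_T0(x)$ is linear in $f$. By ergodicity, $\cE$ is linear on $C_{b,Lip}$, which gives (a).

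\emph{Step 3: $K$ contains a rest point $x_0$.} At any rest point $x$, the constant path is a control. So ergodicity gives
\begin{equation}\label{rest}
f(x)\le\cE[f]\qquad\text{for }f\in C_{b,Lip}.
\end{equation}
Let $\phi\in C_c^\infty(\R^n)$ be nonnegative, with no rest point in its support. By Step 1, $\cL\phi=-\cL(-\phi)$ on $K$, so $\cE[\cL\phi]\le0$ by \eqref{stat}. It\^o's formula, \eqref{rest} and invariance give
\[
P_t\phi(x_0)\le\phi(x_0)+\int_0^tP_s(\cL\phi)(x_0)ds\le t\,\cE[\cL\phi]\le0 .
\]
Using ergodicity at $x_0$, we get $\cE[\phi]=0$, so $\phi$ vanishes on $K$. As $\phi$ is arbitrary, $K$ consists of rest points. Now \eqref{rest} gives (b).
\end{proof}

\begin{corollary}\label{iff}
Assume \emph{(H1)}, \emph{(A1)}, \emph{(A2)} and \emph{(I)}; for instance, assume \emph{(H1)} and \emph{(H2)}. Let $K$ be the support of $\bar\Lambda$.
\begin{description}
\item[(i)] $\Lambda=\bar\Lambda$ if and only if all points of $K$ are certain or all points of $K$ are rest points.
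\item[(ii)] Suppose that $0<\min_a\langle A(x_0,a)\xi,\xi\rangle<\max_a\langle A(x_0,a)\xi,\xi\rangle$ for some $x_0\in K$ and $\xi\in\R^n$. Then there is no constant $C$ such that $\bar\Lambda[f]\le C\Lambda[f]$ for all nonnegative $f\in C_{b,Lip}$.
\end{description}
\end{corollary}
\begin{proof}
(i) Necessity is Theorem \ref{dich}. If all points of the absorbing set $K$ are certain, then all controls from $x\in K$ have the same law. So $S^f_T0(x)=\int_0^TP_tf(x)dt$, and $\Lambda=\bar\Lambda$. If all points of $K$ are rest points, constant paths give $\Lambda[f]\ge\sup_Kf\ge\bar\Lambda[f]\ge\Lambda[f]$.

(ii) By Lemma \ref{bd}(a), $w=\langle\xi,\cdot\rangle$ has bounded density at $x_0$ under $\Lambda$. Such an inequality, applied to $\chi\phi(w)$ with $\phi$ smooth, would transfer this property to $\bar\Lambda$. That contradicts Lemma \ref{unbd}(a).
\end{proof}

\begin{example}{\upshape
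Let $d=1$ and $\Gamma=[\underline\sigma^2,\bar\sigma^2]$ with $0<\underline\sigma<\bar\sigma$. Under the assumptions of Corollary \ref{iff}, part (ii) applies unless $\sigma$ vanishes identically on $K$. So the inequality $\Lambda\ne\bar\Lambda$, found in \cite{HLWZ} for the $G$-Ornstein--Uhlenbeck process, holds for every such equation. Moreover, $\bar\Lambda$ is not dominated by any multiple of $\Lambda$.
}\end{example}

\begin{example}{\upshape
With the same $\Gamma$, consider $dX=-Xdt+d\langle B\rangle$. Here $K=[\underline\sigma^2,\bar\sigma^2]$ consists of rest points, so $\Lambda=\bar\Lambda$ although $\bar\Lambda$ is not linear. Now consider
\[
dX^1=-X^1dt+d\langle B\rangle,\qquad dX^2=-2X^2dt+d\langle B\rangle .
\]
No point is certain, and the rest points form the segment $\{(a,a/2):a\in\Gamma\}$. From each of them, another value of $a$ moves the process off the segment, in a direction parallel to $(1,1)$. Since $K$ is absorbing, it is not contained in the segment. Thus $\Lambda\ne\bar\Lambda$, although $\sigma=0$.
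}\end{example}

\begin{remark}{\upshape
Theorem \ref{dich} does not extend to general sublinear Markov semigroups. Let a chain on $\{0,1\}$ jump from $0$ at an uncertain rate in $[1,2]$ and from $1$ at rate $1$. Its invariant and ergodic expectations both equal $\max_{1/2\le p\le2/3}\{(1-p)f(0)+pf(1)\}$, which is neither linear nor maximal.
}\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} Armstrong, S. N. and Zeitouni, O. (2014) Local asymptotics for controlled martingales, arXiv:1402.2402.

\bibitem{Ba} Baillon, J.-B. (1980) Caract\`ere born\'e de certains g\'en\'erateurs de semi-groupes lin\'eaires dans les espaces de Banach. C. R. Acad. Sci. Paris, 290, 757--760.

\bibitem{BKS} Butkovsky, O., Kulik, A. and Scheutzow, M. (2020) Generalized couplings and ergodic rates for SPDEs and other Markov models. Ann. Appl. Probab., 30, 1--39.

\bibitem{CH} Cloez, B. and Hairer, M. (2015) Exponential ergodicity for Markov processes with random switching. Bernoulli, 21, 505--536.

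\bibitem{CHQ} de Cooman, G., Hermans, F. and Quaeghebeur, E. (2009) Imprecise Markov chains and their limit behavior. Probab. Engrg. Inform. Sci., 23, 597--635.

\bibitem{DHP} Denis, L., Hu, M. and Peng, S. (2011) Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. Potential Anal., 34, 139--161.

\bibitem{FZ1} Feng, C. and Zhao, H. (2021) Ergodicity of sublinear Markovian semigroups. SIAM J. Math. Anal., 53; arXiv:1705.03549.

\bibitem{FZ2} Feng, C. and Zhao, H. (2026) Invariant sublinear expectations and ergodicity of intrinsic $G$-Brownian motion on compact Riemannian manifolds, arXiv:2612.36416.

\bibitem{FS} Fleming, W. H. and Soner, H. M. (2006) Controlled Markov Processes and Viscosity Solutions, 2nd ed. Springer, New York.

\bibitem{GPZ} Gurel-Gurevich, O., Peres, Y. and Zeitouni, O. (2013) Localization for controlled random walks and martingales, arXiv:1309.4512.

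\bibitem{HM} Hairer, M. and Mattingly, J. C. (2006) Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. Ann. of Math., 164, 993--1032.

\bibitem{HMS} Hairer, M., Mattingly, J. C. and Scheutzow, M. (2011) Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. Probab. Theory Related Fields, 149, 223--259.

\bibitem{HL} Haussmann, U. G. and Lepeltier, J.-P. (1990) On the existence of optimal controls. SIAM J. Control Optim., 28, 851--902.

\bibitem{HLWZ} Hu, M., Li, H., Wang, F. and Zheng, G. (2014) Invariant and ergodic measures for $G$-diffusion processes, arXiv:1409.3430. Published as: Invariant and ergodic nonlinear expectations for $G$-diffusion processes. Electron. Commun. Probab., 20 (2015).

\bibitem{Peng} Peng, S. (2019) Nonlinear Expectations and Stochastic Calculus under Uncertainty. Springer, Berlin.

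\bibitem{SV} Stroock, D. W. and Varadhan, S. R. S. (1979) Multidimensional Diffusion Processes. Springer, Berlin.

\bibitem{TB} T'Joens, N. and De Bock, J. (2021) Average behaviour in discrete-time imprecise Markov chains: a study of weak ergodicity. Internat. J. Approx. Reason., 132, 181--205.

\bibitem{ZZ1} Zhao, D. and Zhao, H. (2026) The existence of invariant sublinear expectations for $G$-SDEs, arXiv:2606.15203.

\bibitem{ZZ2} Zhao, D. and Zhao, H. (2026) Weighted Harris--oscillation contraction and invariant expectations for nonlinear Markov semigroups, arXiv:2610.39492.

\end{thebibliography}
\end{document}
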